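\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Balayage near a corner via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ have a corner of opening $\pi\alpha$ at $z_0$, and let $\mu$ be a measure on $\Omega$ whose density behaves like $|z-z_0|^{2b-2}$. Charlier and Lenells determined how fast the balayage of $\mu$ onto $\partial\Omega$ vanishes at $z_0$. We give a short proof of their theorem, for one corner or several, from Jensen's formula and the maximum principle. For $2b\le\frac1\alpha$, the proof also replaces their two-sided bounds by an asymptotic equality.
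\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 31A15, 31A20, 31A05}

\noindent{\small{\sc Keywords}: Balayage, corner, Jensen's formula, maximum principle.}

\section{Introduction}

Balayage, which goes back to Poincar\'e \cite{P1899}, moves the mass of a measure to the boundary of a domain without changing the field outside. For a finite non-negative measure $\mu$ on an open set $\Omega$, the swept measure $\nu=\mathrm{Bal}(\mu,\partial\Omega)$ is
\begin{align}\label{bal}
\nu(E)=\int_\Omega\omega(w,E,\Omega)\,d\mu(w),
\end{align}
where $\omega$ denotes harmonic measure. We refer to \cite[Section II.4]{ST} for the general theory.

Write $B_r(z_0)=\{z:|z-z_0|<r\}$ and let $d^2z$ be area measure. Coulomb gases with a hard wall (see Section \ref{appsec}) lead to the following problem.

\begin{enumerate}
\item[] \textbf{Question:} Suppose that $\Omega$ has a H\"older-$C^1$ corner of opening $\pi\alpha\in(0,2\pi]$ at $z_0$, and that $d\mu(z)\asymp|z-z_0|^{2b-2}d^2z$ near $z_0$, with $b>0$. How much mass is swept into $B_r(z_0)$ when $r$ is small?
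\end{enumerate}

Charlier \cite{C} computed $\nu$ for a circular sector and conjectured that, in general,
\begin{align}\label{rate}
\nu(B_r(z_0))\asymp\begin{cases}
r^{2b} & \text{if } 2b<\frac1\alpha,\\
r^{2b}\log\frac1r & \text{if } 2b=\frac1\alpha,\\
r^{1/\alpha} & \text{if } 2b>\frac1\alpha,
\end{cases}\qquad\text{as } r\to0.
\end{align}
This was proved by Charlier and Lenells \cite[Theorems 2.1 and 2.2]{CL}, also when several corners meet at $z_0$. For a single corner and $d\mu=(1+o(1))|z-z_0|^{2b-2}d^2z$, they showed moreover that
\begin{align}
\frac{\tan(\pi\alpha b)}{2b^2}-o(1)&\le\frac{\nu(B_r(z_0))}{r^{2b}}\le\frac{\pi\alpha}{2b}\bigg(1+\frac{16b}{\pi(\frac1\alpha-2b)}\bigg)+o(1) &&\text{if } 2b<\tfrac1\alpha,\label{CL1}\\
\frac{2}{\pi b}-o(1)&\le\frac{\nu(B_r(z_0))}{r^{2b}\log\frac1r}\le\frac4b+o(1) &&\text{if } 2b=\tfrac1\alpha.\label{CL2}
\end{align}
Theirs is the only earlier proof we know of. Its upper bounds rest on extremal length \cite{GM}. Its lower bounds use the Riemann map, the Kellogg--Warschawski theorem \cite{Po}, and the series for the sector from \cite{C}. Several corners require a further decoupling argument with Brownian motion.

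The proof given here uses none of these tools. Instead of estimating the harmonic measure of $B_r(z_0)$ for each $r$, we estimate a single function, the Green potential $u$ of $\mu$. It solves $\Delta u=-\mu$ in $\Omega$ and vanishes on the sides of the corner, so it can be compared with explicit functions. Jensen's formula then converts the circular means of $u$ into $\nu(B_r(z_0))$. This has three advantages:
\begin{enumerate}
\item Upper and lower bounds come from the same comparison. For $2b\le\frac1\alpha$ they match, and the lower bounds in \eqref{CL1} and \eqref{CL2} turn out to be the limits. This determines the optimal upper constants, a problem left open in \cite[Remark 3]{CL}.
\item Several corners need no extra argument, since a circular mean is a sum over the corners.
\item No assumption on $\Omega$ is needed away from $z_0$.
\end{enumerate}

The ingredients are classical, and we claim only their application to this problem. Passing from circular means to a counting function by Jensen's formula and monotonicity is the standard way to count zeros of entire functions of regular growth \cite{L}. For balayage out of straight angles in that setting, see \cite{KSA}. Lemma \ref{barrierlemma} is a barrier argument of Phragm\'en--Lindel\"of and Hopf type, and the comparison functions in Lemma \ref{ulemma} are the familiar corner singularities of the Poisson equation \cite{K}. Outward cusps ($\alpha=0$), which are studied in \cite{CLcusp}, are not considered here.

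\section{Main results}

We keep the setting of \cite{CL}. A \emph{finitely connected Jordan domain} is a domain in the Riemann sphere $\C^*$ bounded by finitely many disjoint Jordan curves. Such a domain $\Omega$ has a \emph{corner of opening $\pi\alpha$}, $0<\alpha\le2$, at $z_0\in\partial\Omega\cap\C$ if the following holds for some real $\phi$. Near $z_0$, the boundary consists of two arcs $\Gamma_\pm$ issuing from $z_0$, the domain contains an initial segment of the ray $\arg(z-z_0)=\phi$, and
$$\arg(z-z_0)\to\phi\pm\tfrac{\pi\alpha}{2}\qquad\text{as } \Gamma_\pm\ni z\to z_0,$$
for a branch of the argument that is continuous on $\bar\Omega\setminus\{z_0\}$ near $z_0$. We call $\Gamma_\pm$ the \emph{sides}. The corner is \emph{H\"older-$C^1$} if each side has a parametrization on $[0,1]$ with non-vanishing, H\"older continuous derivative.

The letters $c,C$ denote positive constants that may change from line to line. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $cg\le f\le Cg$ in the limit considered. For $b>0$, put $d\mu_b=|z-z_0|^{2b-2}d^2z$. We write $\mu\sim\mu_b$ if, for each $\epsilon>0$, there is a $\rho>0$ such that
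\begin{align}\label{mueps}
(1-\epsilon)\mu_b\le\mu\le(1+\epsilon)\mu_b\qquad\text{as measures on } \Omega\cap B_\rho(z_0).
\end{align}
We write $\mu\asymp\mu_b$ if $c\mu_b\le\mu\le C\mu_b$ on $\Omega\cap B_\rho(z_0)$ for some $\rho>0$.

\subsection{A single corner}

\begin{theorem}[A single corner]\label{th1}
Suppose that the finitely connected Jordan domain $\Omega\subset\C^*$ has a H\"older-$C^1$ corner of opening $\pi\alpha\in(0,2\pi]$ at $z_0$. Let $b>0$, let $\mu$ be a finite non-negative measure on $\Omega$, and let $\nu=\mathrm{Bal}(\mu,\partial\Omega)$. If $\mu\sim\mu_b$, then, as $r\to0$,
\begin{align*}
\nu(B_r(z_0))&\sim\frac{\tan(\pi\alpha b)}{2b^2}\,r^{2b} &&\text{if } 2b<\tfrac1\alpha,\\
\nu(B_r(z_0))&\sim\frac{2}{\pi b}\,r^{2b}\log\tfrac1r &&\text{if } 2b=\tfrac1\alpha,\\
\nu(B_r(z_0))&\asymp r^{1/\alpha} &&\text{if } 2b>\tfrac1\alpha.
\end{align*}
If only $\mu\asymp\mu_b$, then \eqref{rate} holds.
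\end{theorem}

\begin{remark}\label{rem1}
Theorem \ref{th1} contains \eqref{CL1} and \eqref{CL2}, and hence all of \cite[Theorem 2.1]{CL}. For \eqref{CL2} this is clear. For \eqref{CL1}, put $x=2\alpha b\in(0,1)$. Since $\sin\frac{\pi x}2\le\frac{\pi x}2$ and $\cos\frac{\pi x}2\ge1-x$,
$$\frac{\tan(\pi\alpha b)}{2b^2}\le\frac{\pi\alpha}{2b}\Big(1+\frac{x}{1-x}\Big)\le\frac{\pi\alpha}{2b}\Big(1+\frac{8x}{\pi(1-x)}\Big),$$
and the last expression is the upper constant in \eqref{CL1}.
\end{remark}

\subsection{Multiple corners}

\begin{theorem}[Multiple corners]\label{th2}
Let $\Omega\subset\C^*$ be open and let $z_0\in\partial\Omega\cap\C$. Suppose that, for some open neighborhood $W$ of $z_0$, the components of $\Omega\cap W$ are finitely connected Jordan domains $U_1,\dots,U_m$, where $\bar U_j\cap\bar U_k=\{z_0\}$ for $j\ne k$ and $U_j$ has a H\"older-$C^1$ corner of opening $\pi\alpha_j\in(0,2\pi]$ at $z_0$. Put $\alpha=\max_j\alpha_j$ and $m_\alpha=\#\{j:\alpha_j=\alpha\}$. Let $b>0$, let $\mu$ be a finite non-negative measure on $\Omega$, and let $\nu=\mathrm{Bal}(\mu,\partial\Omega)$. If $\mu\sim\mu_b$, then, as $r\to0$,
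\begin{align*}
\nu(B_r(z_0))&\sim\sum_{j=1}^m\frac{\tan(\pi\alpha_jb)}{2b^2}\,r^{2b} &&\text{if } 2b<\tfrac1\alpha,\\
\nu(B_r(z_0))&\sim\frac{2m_\alpha}{\pi b}\,r^{2b}\log\tfrac1r &&\text{if } 2b=\tfrac1\alpha,\\
\nu(B_r(z_0))&\asymp r^{1/\alpha} &&\text{if } 2b>\tfrac1\alpha.
\end{align*}
If only $\mu\asymp\mu_b$, then \eqref{rate} holds.
\end{theorem}

Taking for $W$ a disk centered at $z_0$ and applying Remark \ref{rem1} to each term gives \cite[Theorem 2.2]{CL}, without its hypothesis on the part of $\Omega$ outside the disk. Theorem \ref{th1} is the case $m=1$, $W=\C^*$. It is therefore enough to prove Theorem \ref{th2}.

\section{Local structure near $z_0$}

From now on $z_0=0$, $B_r=B_r(0)$, $z=re^{i\theta}$, and $s=2b$. Until the last paragraph of Section \ref{proofsec}, we assume that $\mu\sim\mu_b$.

\subsection{The domain}

We start with the polar description of a corner, as in \cite[Lemma 3.1]{CL}.

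\begin{lemma}\label{polarlemma}
There are $\rho_0,\gamma>0$ such that $B_{\rho_0}\subset W$ and, for each $j$, after a rotation depending on $j$,
$$U_j\cap B_{\rho_0}=\{re^{i\theta}:0<r<\rho_0,\ \theta_-(r)<\theta<\theta_+(r)\},\qquad \theta_\pm(r)=\pm\tfrac{\pi\alpha_j}{2}+O(r^\gamma),$$
where $\theta_\pm$ are continuous and $\theta_+-\theta_-<2\pi$. Moreover, $\bar\Omega\not\supset\C$.
\end{lemma}

\begin{proof}
Parametrize a side by $w(t)$, with $w(0)=0$ and $w'$ H\"older continuous of exponent $\gamma$. As $t\to0$,
$$w(t)=w'(0)\,t\,(1+O(t^\gamma)),\qquad \frac{d|w|}{dt}=\frac{\re(\bar ww')}{|w|}\to|w'(0)|>0.$$
Near $0$, the sides are therefore graphs $\theta=\theta_\pm(r)$ of the stated form. The rest of $\partial U_j$ stays away from $0$. For small $\rho_0$, the two graphs cut $B_{\rho_0}\setminus\{0\}$ into two regions that do not meet $\partial U_j$. The one containing the bisector lies in $U_j$, and the other lies outside $\bar U_j$ by the Jordan curve theorem. Finally, $\bar\Omega$ meets a small circle $|z|=r$ in $m$ disjoint proper closed arcs, and these cannot cover the circle.
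\end{proof}

We may assume that $\Omega$ is \emph{bounded}. Indeed, for $z_*\in\C\setminus\bar\Omega$, the M\"obius map $z\mapsto z/(1-z/z_*)$ takes $\Omega$ to a bounded set and preserves harmonic measure. It equals $z+O(z^2)$ near $0$, so it affects neither the hypotheses nor the conclusions of Theorem \ref{th2}. We then choose $\rho_0<1$ so that Lemma \ref{polarlemma} holds and \eqref{mueps} holds with $\epsilon=\frac12$ and $\rho=\rho_0$.

\subsection{The potential}

We use the basic property of balayage \cite[Theorem II.4.1]{ST}, in the case of a point mass. If $G$ is a bounded domain and $w\in G$, then
\begin{align}\label{sweep}
\int\log|z-\zeta|\,\omega(w,d\zeta,G)\ge\log|z-w|\qquad\text{for all } z\in\C,
\end{align}
with equality if $z\notin\bar G$ or if $z$ is a regular boundary point of $G$. Every point of an arc contained in $\partial G$ is regular \cite[Theorem 4.2.2]{R}.

For a measure $\sigma$, put $L_\sigma(z)=\frac1{2\pi}\int\log|z-\zeta|\,d\sigma(\zeta)$, so that $\Delta L_\sigma=\sigma$ in the sense of distributions. The Green potential of $\mu$ is
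$$u=L_\nu-L_\mu.$$

\begin{lemma}\label{jensenlemma}
The function $u$ is continuous on $B_{\rho_0}$ and vanishes on $B_{\rho_0}\setminus\Omega$. In $\Omega\cap B_{\rho_0}$, it satisfies $\Delta u=-\mu$ and $u>0$. For $0<r<\rho_0$,
\begin{align}\label{jensen}
N(r):=\int_0^r\nu(B_t)\frac{dt}{t}=\int_0^{2\pi}u(re^{i\theta})\,d\theta+\int_0^r\mu(B_t)\frac{dt}{t}.
\end{align}
\end{lemma}

\begin{proof}
Since $s>0$, the density of $\mu$ on $B_{\rho_0}$ is in $L^k$ for some $k>1$. By H\"older's inequality, $L_\mu$ is finite and continuous on $B_{\rho_0}$.

Apply \eqref{sweep} to the component $G$ of $\Omega$ containing $w$. Equality holds for $z\in B_{\rho_0}\setminus\Omega$, because such a point is either outside $\bar G$ or on a side of some $U_j\subset G$. Integrating against $d\mu(w)$, we get $u\ge0$ on $B_{\rho_0}$ and $u=0$ on $B_{\rho_0}\setminus\Omega$.

The potential $L_\nu$ is upper semicontinuous everywhere and harmonic in $\Omega$. Hence $u$ is continuous in $\Omega\cap B_{\rho_0}$, with $\Delta u=-\mu$ there. It is also continuous at its zeros, being non-negative and upper semicontinuous. On each $U_j\cap B_{\rho_0}$, it is superharmonic, non-negative and not identically zero, hence positive.

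Finally, \eqref{jensen} is Jensen's formula: integrate the identity
$$\frac1{2\pi}\int_0^{2\pi}\log|re^{i\theta}-\zeta|\,d\theta-\log|\zeta|=\log^+\frac{r}{|\zeta|}=\int_0^r\mathbf 1_{B_t}(\zeta)\frac{dt}t$$
against $\nu$ and against $\mu$, subtract, and use that $L_\nu(0)=L_\mu(0)$ is finite.
\end{proof}

\section{Estimates of the potential}

In this section we fix one corner $U_j$, rotated as in Lemma \ref{polarlemma}, and write
$$p=\frac1{\alpha_j},\qquad a=\frac{\pi\alpha_j}{2},\qquad D_\rho=U_j\cap B_\rho\quad(0<\rho<\rho_0).$$
The boundary of $D_\rho$ consists of the two sides and an arc of $|z|=\rho$. Powers and logarithms of $z$ are defined by the branch $\theta\in[\theta_-(r),\theta_+(r)]$. All $O$- and $o$-terms refer to $r\to0$ and are uniform in $\theta$. Since $pa=\frac\pi2$, Lemma \ref{polarlemma} gives
\begin{align}\label{cos}
\cos p\theta=O(r^\gamma)\ \text{ on the sides},\qquad \cos p\theta\ge-Cr^\gamma\ \text{ on } \bar D_\rho\setminus\{0\}.
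\end{align}

\begin{lemma}\label{barrierlemma}
Let $f$ be continuous on $\bar D_\rho$.
\begin{enumerate}[$(i)$]
\item If $f$ is subharmonic in $D_\rho$ and $f\le Cr^{p'}$ on the sides for some $p'>p$, then $f\le Cr^p$ near $0$.
\item If $f$ is positive and superharmonic in $D_\rho$, then $f\ge c\,r^p\cos p\theta-o(r^p)$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q$ with $p<q<\min\{2p,p+\gamma\}$, and also $q<p'$ in case $(i)$. Consider the harmonic functions
$$H_\pm=\re(z^p\pm z^q)=r^p\cos p\theta\pm r^q\cos q\theta.$$
Since $\frac\pi2<qa<\pi$, there is an $\eta\in(0,a)$ such that $\cos q\theta\le-c$ whenever $a-\eta\le|\theta|\le a+\eta$. We claim that, after decreasing $\rho$,
\begin{align}\label{H}
H_+\le-cr^q\ \text{ on the sides},\qquad H_-\ge cr^q\ \text{ on } \bar D_\rho.
\end{align}
Indeed, $r^{p+\gamma}=o(r^q)$, so \eqref{cos} gives the first inequality, and also the second where $|\theta|\ge a-\eta$. Where $|\theta|\le a-\eta$, we have $H_-\ge r^p\sin p\eta-r^q$, which gives the second inequality there too.

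$(i)$ By \eqref{H}, for large $A$ we have $f\le AH_-$ both on the sides and on the arc. By the maximum principle, $f\le AH_-\le2Ar^p$ in $D_\rho$.

$(ii)$ By \eqref{H}, the part of the arc where $H_+\ge0$ is compact and avoids the sides, so $f$ has a positive minimum on it. On the rest of $\partial D_\rho$, we have $H_+\le0\le f$. Hence $f\ge cH_+$ on $\partial D_\rho$ for some $c>0$, and therefore in $D_\rho$.
\end{proof}

Since $\Delta(r^s/s^2)=r^{s-2}$, the function
$$v=u+\frac{r^s}{s^2}$$
is nearly harmonic in the corner, and it equals $r^s/s^2$ on the sides. For $s\le p$, we compare it with an explicit harmonic function that has almost the same values there.

\begin{lemma}\label{ulemma}
As $z\to0$ in $U_j$,
\begin{align*}
&v=\Big(\frac{\cos s\theta}{s^2\cos sa}+o(1)\Big)r^s &&\text{if } s<p,\\
&v=\Big(\frac{\cos s\theta}{s^2a}+o(1)\Big)r^s\log\tfrac1r &&\text{if } s=p,\\
&c\,r^p\cos p\theta-o(r^p)\le v\le Cr^p &&\text{if } s>p.
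\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $s\le p$, and define
\begin{align*}
h&=\frac{\re z^s}{s^2\cos sa}, & \ell(r)&=r^s &&\text{if } s<p,\\
h&=-\frac{\re(z^s\log z)}{s^2a}=\frac{r^s}{s^2a}\big(\cos s\theta\,\log\tfrac1r+\theta\sin s\theta\big), & \ell(r)&=r^s\log\tfrac1r &&\text{if } s=p.
\end{align*}
In both cases, $h$ is harmonic and $h=(1+o(1))r^s/s^2$ on the sides; for $s=p$ this follows from \eqref{cos}. Given $\epsilon>0$, put
$$f_\pm=\pm\Big(u+(1\pm\epsilon)\frac{r^s}{s^2}-(1\pm2\epsilon)h\Big)=\pm(v-h)+\epsilon\Big(\frac{r^s}{s^2}-2h\Big).$$
For small $\rho$, \eqref{mueps} gives $\Delta f_\pm=\pm\big((1\pm\epsilon)\mu_b-\mu\big)\ge0$ in $D_\rho$, while $f_\pm=(-\epsilon+o(1))r^s/s^2\le0$ on the sides. By Lemma \ref{barrierlemma}$(i)$, $f_\pm\le C_\epsilon r^p$ near $0$, and so
$$|v-h|\le2\epsilon|h|+C_\epsilon r^p.$$
Now $h=O(\ell(r))$, $r^p=o(\ell(r))$, and $\epsilon$ is arbitrary. Thus $v=h+o(\ell(r))$, which proves the first two formulas.

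If $s>p$, apply Lemma \ref{barrierlemma}$(i)$ with $p'=s$ to the subharmonic function $u+2r^s/s^2\ge v$, and apply Lemma \ref{barrierlemma}$(ii)$ to $u\le v$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{proofsec}

Let $M_j(r)=\int_{\theta_-(r)}^{\theta_+(r)}v(re^{i\theta})\,d\theta$ be the integral of $v$ across the $j$th corner. By \eqref{mueps} and Lemma \ref{polarlemma}, we have $\mu(B_t)\sim\sum_j\pi\alpha_j\,t^s/s$. The last term of \eqref{jensen} is therefore $\sum_j\pi\alpha_j\,r^s/s^2+o(r^s)$, and \eqref{jensen} becomes
$$N(r)=\sum_{j=1}^mM_j(r)+o(r^s).$$
Integrating the estimates of Lemma \ref{ulemma} in $\theta$, we find
\begin{align*}
M_j(r)&\sim\frac{2\tan(\pi\alpha_jb)}{s^3}\,r^s &&\text{if } s<\tfrac1{\alpha_j},\\
M_j(r)&\sim\frac{4}{\pi s^2}\,r^s\log\tfrac1r &&\text{if } s=\tfrac1{\alpha_j},\\
M_j(r)&\asymp r^{1/\alpha_j} &&\text{if } s>\tfrac1{\alpha_j}.
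\end{align*}
If $s<\frac1\alpha$, every corner is in the first case. If $s\ge\frac1\alpha$, the $m_\alpha$ widest corners dominate all the others. Hence
\begin{align}\label{N}
N(r)\sim\sum_{j=1}^m\frac{2\tan(\pi\alpha_jb)}{s^3}\,r^s,\qquad N(r)\sim\frac{4m_\alpha}{\pi s^2}\,r^s\log\tfrac1r,\qquad N(r)\asymp r^{1/\alpha}
\end{align}
for $s<\frac1\alpha$, $s=\frac1\alpha$, and $s>\frac1\alpha$, respectively.

It remains to pass from $N$ to $\nu$. Since $\nu(B_t)$ is non-decreasing in $t$, for every $\lambda>1$,
\begin{align}\label{mono}
\frac{N(r)-N(r/\lambda)}{\log\lambda}\le\nu(B_r)\le\frac{N(\lambda r)-N(r)}{\log\lambda}.
\end{align}
Suppose $s\le\frac1\alpha$. Divide \eqref{mono} by $N(r)$ and let $r\to0$. By \eqref{N}, the outer terms tend to $(1-\lambda^{-s})/\log\lambda$ and $(\lambda^s-1)/\log\lambda$. Letting $\lambda\downarrow1$, we obtain $\nu(B_r)\sim sN(r)$. With $s=2b$, this gives the first two formulas of Theorem \ref{th2}.

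Suppose $s>\frac1\alpha$, so that $cr^{1/\alpha}\le N(r)\le Cr^{1/\alpha}$ for small $r$. Fix $\lambda$ with $C\lambda^{-1/\alpha}<c$. Then both outer terms of \eqref{mono} are $\asymp r^{1/\alpha}$, which gives the third formula.

Finally, assume only that $\mu\asymp\mu_b$. As in \cite{CL}, we compare $\mu$ with the measure $\tilde\mu$ that equals $\mu_b$ on $\Omega\cap B_\rho$ and $\mu$ elsewhere. For small $\rho$, we have $c\tilde\mu\le\mu\le C\tilde\mu$ on all of $\Omega$. By \eqref{bal}, the same inequalities hold for the balayages. Since $\tilde\mu\sim\mu_b$, \eqref{rate} follows from what has just been proved. \qed

\section{Application}\label{appsec}

The equilibrium measure of the Ginibre ensemble is $\mu_0=d^2z/\pi$ on the unit disk. If the particles are excluded from a Jordan domain $\Omega$ with closure in that disk, the displaced mass settles on the wall $\partial\Omega$ with distribution $\nu=\mathrm{Bal}(\mu_0|_\Omega,\partial\Omega)$; see \cite{AR,C} and \cite[Section 7]{CL}. Suppose that the wall has a H\"older-$C^1$ corner of opening $\pi\alpha$ at $z_0$. Theorem \ref{th1} with $b=1$ gives
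$$\nu(B_r(z_0))\sim\frac{\tan(\pi\alpha)}{2\pi}\,r^2\quad\text{if } \alpha<\tfrac12,\qquad \nu(B_r(z_0))\sim\frac{2}{\pi^2}\,r^2\log\tfrac1r\quad\text{if } \alpha=\tfrac12.$$
At an acute or right angle, the leading term of the mass on the wall thus depends on the angle alone. The second formula agrees with the explicit series for a rectangular hole in \cite[Section 10.3]{C}.

\end{document}
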